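\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,breaklinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\hhat}{{\widehat h}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\FS}{\omega_{\mathrm{FS}}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\GCD}{GCD}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[The elliptic Ailon--Rudnick theorem via Siegel's lemma]
{The Ailon--Rudnick theorem for elliptic curves via Siegel's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

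\begin{abstract}
Let $P_i,Q_i$ (for $i=1,2$) be sections of two elliptic surfaces over a curve
$C$ defined over $\Qbar$. Ghioca, Hsia and Tucker proved that if there are
infinitely many $t\in C(\Qbar)$ at which each $(Q_i)_t$ is a multiple of
$(P_i)_t$, then either $P_1$ and $P_2$ are related by isogenies, or some $Q_i$
is a multiple of $P_i$. We give a proof that uses no Arakelov theory, no
o-minimality and no earlier theorem on unlikely intersections in families.
It rests on one auxiliary function, found by the pigeonhole principle, and on
a comparison of two residues at a singular fiber. Faltings' theorem enters only
when both surfaces and both $P_i$ are constant.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

A theorem of Ailon and Rudnick \cite{AR} says that the polynomials
$\gcd(a^n-1,b^n-1)$, for $n\ge1$, have a nonzero common multiple whenever
$a,b\in\C[x]$ are nonconstant and multiplicatively independent. In \cite{GHT},
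Ghioca, Hsia and Tucker established an analogue for elliptic curves over
function fields. The purpose of this paper is to give a simpler proof of their
theorem.

Let $C$ be a smooth projective curve over $\Qbar$ and let $K=\Qbar(C)$. We
identify the sections of an elliptic surface $\cE\lra C$ with the $K$-rational
points of its generic fiber $E$, and we write $P_t\in\cE_t$ for the value at $t$
of a section $P$. The result is the following \cite[Theorem~1.1]{GHT}.

\begin{thm}
\label{main}
For $i=1,2$, let $\cE_i\lra C$ be an elliptic surface defined over $\Qbar$ with
generic fiber $E_i$, and let $P_i,Q_i\in E_i(K)$. Suppose that for infinitely
many $t\in C(\Qbar)$ there are $m_{1,t},m_{2,t}\in\Z$ with
$[m_{i,t}](P_i)_t=(Q_i)_t$ for $i=1,2$. Then at least one of the following holds:
\begin{enumerate}
\item[(i)] $\varphi(P_1)=\psi(P_2)$ for some isogenies $\varphi:E_1\lra E_2$ and
$\psi:E_2\lra E_2$ defined over $K$;
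\item[(ii)] $Q_i=[k_i]P_i$ for some $i\in\{1,2\}$ and some $k_i\in\Z$.
\end{enumerate}
\end{thm}

We call two nontorsion sections $P_1,P_2$ \emph{related} if
$\varphi(P_1)=[m]P_2$ for an isogeny $\varphi:E_1\lra E_2$ over $K$ and an
integer $m\neq0$. Apart from one degenerate case, a short height computation
reduces Theorem~\ref{main} to the following theorem of DeMarco and Mavraki
\cite[Theorem~1.4]{DM1}, in which $\hhat_t$ is the canonical height on the fiber
above $t$.

\begin{thm}
\label{small}
Let $P_i\in E_i(K)$ be nontorsion for $i=1,2$. If there are distinct points
$t_n\in C(\Qbar)$ such that $\hhat_{t_n}((P_i)_{t_n})\to0$ for $i=1,2$, then
$P_1$ and $P_2$ are related.
\end{thm}

The difficulty lies in Theorem~\ref{small}, which is quoted in \cite{GHT} and
which we prove in full. Its proof in \cite{DM1} combines Silverman's analysis of
the variation of local heights at all places, the equidistribution theorem of
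Thuillier and Yuan, and the theorem of Masser and Zannier on simultaneous torsion
\cite{MZ}, which depends on o-minimal point counting. Later proofs avoid
\cite{MZ}. DeMarco and Mavraki \cite{DM2} treat sections of one surface with the
arithmetic Hodge index theorem and a transcendence theorem of Bertrand. K\"uhne
\cite{Ku2} allows bases of any dimension, and uses his equidistribution theorem
\cite{Ku1}, Andr\'e's normality theorem and Gao's mixed Ax--Schanuel theorem.
The point-counting approach has been developed further in \cite{BC,BCGT}; see
also \cite{BCT} for extensions of \cite{GHT}, and \cite{GS} for a converse.

We replace these tools by two direct arguments. The first
(Propositions~\ref{prop:auxiliary} and~\ref{prop:equidistribution}) shows that
the conjugates of $t_n$ are equidistributed with respect to the Betti form of
each $P_i$, so that the two forms are proportional. Siegel's lemma gives a
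function of small height whose zeros are, up to a small proportion, these
conjugates. Its norm is a nonzero polynomial with integer coefficients, so the
function cannot be small on average, and this determines the distribution of its
zeros. The second argument (Proposition~\ref{prop:rigidity}) takes place near a
singular fiber $u=0$. There the potential of a Betti form is a rational function
of $\log|u|$ with a single pole. The pole determines the curve up to isogeny, and
the residue determines the imaginary part of the logarithm of the section up to
sign. Beyond this, we need only classical facts on heights and elliptic surfaces.

Several ideas are borrowed. The reduction to Theorem~\ref{small} follows
\cite{GHT}. So does the appeal to Faltings in the degenerate case, where both
$E_i$ and both $P_i$ are constant and the question concerns rational points on a
fixed curve. The use of Siegel's lemma for equidistribution on the unit circle is
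due to Mignotte \cite{Mi} (see also \cite{AP}), and the statement of
Proposition~\ref{prop:equidistribution} is contained in
\cite[Corollary~1.2]{DM1}. Working with the naive height of $[N]P$ for large $N$
is familiar from \cite{Ha,Ku1}, and the material of Section~\ref{sec:betti} is
known (see \cite{CDMZ} and \cite[Chapter~3]{Za}). Betti coordinates near singular
fibers are studied in \cite{CDMZ,UU}. That the Betti form determines the section
was shown in \cite[Proposition~1.9]{DWY} in a special case, and then in
\cite{DM2,Ku2} by means of the separation of holomorphic and antiholomorphic
variables of \cite{ACZ}. Our treatment of $\log|u|$ as an independent variable is
a local substitute for that device.

Section~\ref{sec:preliminaries} collects the background, and
Section~\ref{sec:proof} contains the proofs of Theorems~\ref{small}
and~\ref{main}. In Section~\ref{sec:gcd} we recover the bound for common divisors
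conjectured by Silverman \cite[Conjecture~7]{Sil04}, over $\Qbar$.

\section{Preliminaries}
\label{sec:preliminaries}

We fix an embedding $\Qbar\subset\C$ and write $h$ for the absolute logarithmic
Weil height. We put $dd^c=\frac{i}{\pi}\partial\bar\partial$, and we let
$\FS=\frac12dd^c\log(1+|x|^2)$ be the Fubini--Study form of mass $1$ on
$\mathbb{P}^1(\C)$.

\subsection{Base change and isotriviality}
\label{sec:base change}
In both theorems we may replace $K$ by a finite Galois extension $K'$. Indeed,
the hypotheses persist and (ii) is unaffected. Moreover, if $P_2$ is nontorsion
and $\varphi(P_1)=[m]P_2$ with $m\ne0$ and $\varphi$ defined over $K'$, then the
sum of the conjugates of $\varphi$ under $\mathrm{Gal}(K'/K)$ is defined over $K$
and sends $P_1$ to a nonzero multiple of $P_2$; in particular it is an isogeny.

We therefore assume, until Section~\ref{sec:gcd}, that each $E_i$ is everywhere
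semistable and has an equation $y^2=x(x-1)(x-\lambda_i)$, and that every
homomorphism $E_1\lra E_2$ over $\overline K$ is defined over $K$. Then $E_i$ is
isotrivial exactly when $\lambda_i\in\Qbar$. In that case we call $E_i$
\emph{constant}, and its sections are the morphisms $C\lra E_i$. Let $S\subset C$
be the open set on which $\lambda_1,\lambda_2\notin\{0,1,\infty\}$. Below, $E$
denotes either curve and $P\in E(K)$.

\subsection{Canonical height on an elliptic surface}
We use the normalizations
\[
\hhat_E(P)=\lim_{N\to\infty}\frac{\deg x([N]P)}{N^2},\qquad
\hhat_t(R)=\lim_{N\to\infty}\frac{h(x([N]R))}{N^2},
\]
where $t\in S(\Qbar)$ and $R\in\cE_t(\Qbar)$. These are nonnegative quadratic
forms, an isogeny multiplies them by its degree, and $\hhat_t$ vanishes only on
torsion points. If $E$ is not constant, then $E(K)$ has only finitely many points
of bounded height \cite[Theorem~III.5.4]{Sil94}. If $E$ is constant, then
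$\hhat_E(P)$ is twice the degree of $P:C\lra E$. Consequently,
\begin{equation}
\label{height zero}
\text{if $P$ is nontorsion and $\hhat_E(P)=0$, then $E$ and $P$ are constant.}
\end{equation}

\subsection{Variation of the canonical height}
Let $h_C\ge1$ be a Weil height on $C$ attached to a divisor of degree $1$. The
usual telescoping argument with the duplication formula gives
\begin{equation}
\label{difference}
\hhat_t(R)=h(x(R))+O(h_C(t)),
\end{equation}
uniformly in $t\in S(\Qbar)$ and $R\in\cE_t(\Qbar)$; see \cite{Sil83,CS}. For
$f\in K$ we have $h(f(t))=O(h_C(t))$, and $h(f(t))/h_C(t)\to\deg f$ as
$h_C(t)\to\infty$. Applying \eqref{difference} to $R=[N]P_t$, with $N=1$ and with
$N$ large, we obtain Silverman's estimates \cite{Sil83}
\begin{equation}
\label{variation}
\hhat_t(P_t)=O(h_C(t)),\qquad
\lim_{h_C(t)\to\infty}\frac{\hhat_t(P_t)}{h_C(t)}=\hhat_E(P).
\end{equation}

\subsection{The Betti form}
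\label{sec:betti}
Over a disc $U\subset S(\C)$ we have $\cE_t(\C)\cong\C/(\Z+\Z\tau(t))$, with
$\tau$ holomorphic and $\im\tau>0$, and $P$ has a holomorphic logarithm
$z=a+b\tau$, where $a,b$ are real-valued. The \emph{Betti form} of $P$ is
\begin{equation}
\label{betti}
\omega_P=2\,da\wedge db
=\frac{i}{\im\tau}(dz-b\,d\tau)\wedge\overline{(dz-b\,d\tau)}
=2\pi\,dd^c\,\frac{(\im z)^2}{\im\tau}.
\end{equation}
The second equality holds because $dz-b\,d\tau=da+\tau\,db$. The third holds
because $\im z$ and $\im\tau$ are harmonic and the Hessian of $v^2/y$ is
$\frac2y(dv-\frac vy\,dy)^2$. Other choices change $(a,b)$ by an element of
$\Z^2\rtimes\mathrm{SL}_2(\Z)$, so $\omega_P$ is a well-defined nonnegative
real-analytic form on $S(\C)$.

\begin{lemma}
\label{lem:betti}
Assume $\hhat_E(P)>0$ and let $f_N=x([N]P)\in K$.
\begin{enumerate}
\item[(a)] The form $\omega_P$ does not vanish identically on any nonempty open
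set.
\item[(b)] As $N\to\infty$, the forms $f_N^*\FS/\deg f_N$ are locally uniformly
bounded on $S(\C)$ and converge there, as distributions, to
$\omega_P/\hhat_E(P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Otherwise $\omega_P=0$ on all of $S(\C)$, and by \eqref{betti} the functions
$a,b$ are locally constant. If one $P_t$ were torsion, then so would be $P$. Hence
$f_N$ omits the values $0,1,\infty$ on $S(\C)$. The Riemann--Hurwitz formula then
gives $\deg f_N\le2g(C)-2+\#(C\setminus S)$ whenever $f_N$ is nonconstant,
contradicting $\hhat_E(P)>0$.

(b) Writing points of the fibers as $\alpha+\beta\tau$, identify $\cE|_U$ with
$U\times(\R/\Z)^2$. The smooth closed form $x^*\FS-2\,d\alpha\wedge d\beta$ has
integral zero on a fiber, so it equals $d\eta$ for a smooth $1$-form $\eta$. The
section $[N]P$ is the map $s_N(t)=(t,Na(t),Nb(t))$, whose derivative is locally
$O(N)$. Therefore, locally uniformly,
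\[
f_N^*\FS=O(N^2),\qquad f_N^*\FS=N^2\omega_P+d(s_N^*\eta),\qquad s_N^*\eta=O(N).
\]
Now divide by $\deg f_N\sim N^2\hhat_E(P)$.
\end{proof}

We also need Kodaira's description of a semistable fiber
\cite[\S8]{Ko} (see also \cite[\S3]{UU}). Let $u$ be a local coordinate centered
at a point of $C(\C)$ where the fiber has type $I_r$, with $r\geq0$. Suppose $P$
meets the identity component there, as some positive multiple of any section
does. Then $\tau$ and $z$ can be chosen so that
\begin{equation}
\label{kodaira}
\tau-\frac{r}{2\pi i}\log u\quad\text{and}\quad z\quad
\text{are holomorphic at $u=0$.}
\end{equation}
For $r=0$ the fiber is smooth and this is clear. For $r>0$ it says that the nearby
fibers are $\C^*/q(u)^{\Z}$, where $q=e^{2\pi i\tau}$ has a zero of order $r$, and
that $P$ is given by a holomorphic unit $e^{2\pi iz}$.

\subsection{Siegel's lemma}
The following form of Siegel's lemma is classical.

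\begin{lemma}
\label{lem:siegel}
Let $\alpha_1,\dots,\alpha_m$ lie in a number field of degree $\delta<m$, and let
$H=\exp h(1:\alpha_1:\dots:\alpha_m)$. Then $\sum x_j\alpha_j=0$ for some integers
$x_j$, not all zero, with $|x_j|\le X:=\lfloor(2mH)^{\delta/(m-\delta)}\rfloor$.
\end{lemma}

\begin{proof}
Put $A_v=\max(1,|\alpha_1|_v,\dots,|\alpha_m|_v)$ and $J=\lceil2mHX\rceil$, and
consider the sums $\sum x_j\alpha_j$ with $0\le x_j\le X$. At an archimedean place
$v$, their real parts (and imaginary parts, if $v$ is complex) lie in an interval
of length $mXA_v$. Cut each of these $\delta$ intervals into $J$ equal pieces.
Since $J^\delta\le(2mH(X+1))^\delta<(X+1)^m$, two vectors $(x_j)$ give sums in the
same cell. The difference $\xi$ of these sums satisfies $|\xi|_v<A_v/H$ at the
archimedean places and $|\xi|_v\le A_v$ at the others. By the product formula,
$\xi=0$.
\end{proof}

\section{Proof of the main result}
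\label{sec:proof}

The proof rests on three propositions. Let $k\subset\Qbar$ be a number field over
which $C$ and the functions and sections in question are defined. Given distinct
points $t_n\in C(\Qbar)$, let $\nu_n$ be the uniform probability measure on the
$\mathrm{Gal}(\Qbar/k)$-orbit of $t_n$ in $C(\C)$.

\begin{prop}
\label{prop:auxiliary}
Let $f\in k(C)$ have degree $d\ge1$, and put $\mu=f^*\FS/d$ and $\eps=d^{-1/2}$.
Suppose $h(f(t_n))\le B$ for all large $n$. Then for every large $n$ there are a
probability measure $\zeta\ge(1-\eps)\nu_n$ and an integrable continuous function
$w:C(\C)\lra[0,\infty]$ such that
\[
dd^cw=\mu-\zeta\qquad\text{and}\qquad\int w\,d\mu\le[k:\Q](B+2)\eps.
\]
\end{prop}

\begin{proof}
Let $\kappa=[k:\Q]$. The disjoint union $C^\dagger$ of the Riemann surfaces
obtained from $C$ through the $\kappa$ embeddings $k\hookrightarrow\C$ contains
$C(\C)$. We regard elements of $k(C)$ as functions on $C^\dagger$, so that $\mu$
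extends to a measure of mass $\kappa$ on $C^\dagger$.

Choose a basis $e_1,\dots,e_{\kappa d}$ of $k(C)$ over $\Q(f)$ whose elements are
integral over $\Z[f]$. Their monic equations provide an integer $c\ge1$ such that
\begin{equation}
\label{basis}
|e_j|_v\le c_v\max(1,|f|_v)^c
\end{equation}
at every point and every place $v$, where $c_v=c$ for archimedean $v$ and $c_v=1$
otherwise. In the rest of the proof $f$ and $c$ are fixed and $n\to\infty$; in
particular we may assume $f(t_n)\ne\infty$.

By Northcott's theorem, $D=[k(t_n):k]$ tends to infinity. Put
$M=\lceil(1+\eps)D/d\rceil$ and $L=M+c$. The functions $e_jf^l$ with $0\le l<M$
are linearly independent over $\Q$, and there are
$\kappa dM\ge(1+\eps)\kappa D$ of them. Their values at $t_n$ lie in a field of
degree $\kappa D$, and by \eqref{basis} they satisfy $\log H\le LB+\log c$ in the
notation of Lemma~\ref{lem:siegel}. That lemma gives a $\Z$-linear combination
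$F\ne0$ of these functions with $F(t_n)=0$, whose coefficients have absolute value
at most $\exp(LB/\eps+O(\log L))$. Using \eqref{basis} again, we get for large $n$
\[
\log|F|\le\frac{L(B+1)}{\eps}+\frac L2\log(1+|f|^2)\quad\text{on }C^\dagger.
\]
Since $1/(\eps d)=\eps$, this says that
\[
w:=(B+1)\eps+\frac{1}{2d}\log(1+|f|^2)-\frac{1}{Ld}\log|F|
\]
is nonnegative on $C^\dagger$.

The divisor $Z=\dv(F)+Lf^*(\infty)$ on $C$ is effective of degree $Ld$, and it
contains the $D$ conjugates of $t_n$. So $\zeta=Z/(Ld)$ is a probability measure
on $C(\C)$, and $\zeta\ge(1-\eps)\nu_n$ for large $n$ because
$D/(Ld)\to1/(1+\eps)>1-\eps$. The Poincar\'e--Lelong formula gives
$dd^cw=\mu-\zeta$ on $C(\C)$.

Finally, $F$ is integral over $\Z[f]$, so its norm to $\Q(f)$ is $G(f)$ for a
nonzero $G\in\Z[x]$. Factoring $G$ over $\C$ and using
$\int\log|x-\alpha|\,\FS=\frac12\log(1+|\alpha|^2)\ge0$, we find
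\[
\int_{C^\dagger}\log|F|\,d\mu=\frac1d\int\log|G|\,\FS\ge0.
\]
As $\int\log(1+|x|^2)\,\FS=1$, it follows that
\[
\int_{C(\C)}w\,d\mu\le\int_{C^\dagger}w\,d\mu
\le\kappa(B+1)\eps+\frac{\kappa}{2d}\le\kappa(B+2)\eps.\qedhere
\]
\end{proof}

\begin{prop}
\label{prop:equidistribution}
Let $P\in E(K)$ be nontorsion, and let $t_n\in S(\Qbar)$ be distinct points with
$\hhat_{t_n}(P_{t_n})\to0$. Then $\hhat_E(P)>0$, and
$\nu_n\to\omega_P/\hhat_E(P)$ as distributions on $S(\C)$.
\end{prop}

\begin{proof}
A constant nontorsion section has the same positive height on every fiber, so
$\hhat_E(P)>0$ by \eqref{height zero}. Then $h_C(t_n)$ is bounded, by
\eqref{variation}. Put $f_N=x([N]P)$. By \eqref{difference} there is a constant
$B$, \emph{independent of $N$}, such that for each $N$ we have $h(f_N(t_n))\le B$
for all large $n$.

For each large $N$ apply Proposition~\ref{prop:auxiliary} to $f_N$ and a large
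index $n(N)$, increasing with $N$, and call the resulting objects $\mu_N$,
$\zeta_N$ and $w_N$. Since $\deg f_N\to\infty$, we have
$\zeta_N-\nu_{n(N)}\to0$ in total variation, and $\int w_N\,d\mu_N\to0$.

We claim that $w_N\to0$ in $L^1_{\mathrm{loc}}(S(\C))$. Work in a relatively
compact coordinate disc $U\subset S(\C)$ with coordinate $u$. By
Lemma~\ref{lem:betti}(b) there is a constant $A$ with
$dd^cw_N\le\mu_N\le A\,dd^c|u|^2$ on $U$, so $w_N-A|u-p|^2$ is superharmonic for
every $p\in U$. Let $V$ be a disc of radius $\rho$ such that the concentric disc
of radius $3\rho$ lies in $U$. Lemma~\ref{lem:betti} gives
$\liminf\mu_N(V)>0$, so there are points $p_N\in V$ with $w_N(p_N)\to0$. The disc
of radius $2\rho$ about $p_N$ contains $V$, and $w_N\ge0$. So the mean value
inequality gives, for Lebesgue measure,
\[
\int_Vw_N\le4\pi\rho^2\bigl(w_N(p_N)+4A\rho^2\bigr)=16\pi A\rho^4+o(1).
\]
A fixed compact subset of $U$ is covered by $O(\rho^{-2})$ such discs $V$. Letting
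$N\to\infty$ and then $\rho\to0$ proves the claim.

Hence $\mu_N-\zeta_N=dd^cw_N\to0$ as distributions on $S(\C)$, and
Lemma~\ref{lem:betti}(b) yields $\nu_{n(N)}\to\omega_P/\hhat_E(P)$. The same
argument applies to every subsequence of $(t_n)$, so the whole sequence $(\nu_n)$
converges to this limit.
\end{proof}

\begin{prop}
\label{prop:rigidity}
Suppose that $E_1$ is not constant, that $\hhat_{E_i}(P_i)>0$ for $i=1,2$, and
that $\omega_{P_1}=c\,\omega_{P_2}$ for a constant $c>0$. Then there are an
isogeny $\varphi:E_1\lra E_2$ and a real number $\theta$ such that
\[
\omega_{[p]\varphi(P_1)+[q]P_2}=(p\theta+q)^2\,\omega_{P_2}
\qquad\text{for all }p,q\in\Z.
\]
\end{prop}

\begin{proof}
Let $u$ be a local coordinate centered at a pole of $j(E_1)$. The two fibers there
have types $I_{r_1}$ and $I_{r_2}$, with $r_1>0$ and $r_2\ge0$. Multiplying $P_1$
and $P_2$ by the same positive integer does not change the statement, so we may
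choose $\tau_i$ and $z_i$ as in \eqref{kodaira}. Put
$\ell=-\frac1{2\pi}\log|u|$. Then
\[
\im\tau_i=r_i\ell+\beta_i,\qquad\im z_i=v_i,
\]
where $\beta_i$ and $v_i$ are harmonic on a full neighborhood of $u=0$. By
Lemma~\ref{lem:betti}(a), $v_1$ is not identically zero. By \eqref{betti}, the
function
\begin{equation}
\label{poles}
H=\frac{v_1^2}{r_1\ell+\beta_1}-\frac{c\,v_2^2}{r_2\ell+\beta_2}
\end{equation}
is harmonic for small $u\ne0$. It is bounded, so it extends harmonically to $u=0$.

The function $\ell$ is transcendental over the fraction field $\mathcal F$ of the
ring of real-analytic germs at $u=0$. To see this, restrict a nontrivial relation
$\sum_jA_j\ell^j=0$ with real-analytic $A_j$ to a ray from $0$ on which some $A_j$
does not vanish identically. There the $A_j$ are power series in $|u|$. After
dividing by the largest power of $|u|$ common to them, we find a nonzero real
polynomial in $\ell$ that tends to $0$ as $\ell\to\infty$, which is absurd.

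Thus \eqref{poles} is an identity between rational functions of an indeterminate
$\ell$ over $\mathcal F$, and its left side lies in $\mathcal F$. The pole of the
first fraction must be cancelled by the second. Comparing poles and residues, we
get
\[
r_2>0,\qquad\beta_1/r_1=\beta_2/r_2,\qquad v_1^2/r_1=c\,v_2^2/r_2.
\]
A holomorphic function with zero imaginary part is a real constant. Hence there
are real constants $\xi,\theta_0,\alpha$ with
\begin{equation}
\label{linear}
r_1\tau_2=r_2\tau_1+\xi,\qquad z_1=\theta_0z_2+\alpha.
\end{equation}

Next we show that $\xi\in\Q$. Analytic continuation along a loop in $S(\C)$ takes
$\tau_i$ to $\gamma_i\tau_i$, with $\gamma_i\in\mathrm{SL}_2(\Z)$. For some loop,
the matrix $\gamma_1=(a_{jl})$ has $a_{21}\neq0$, since otherwise
$e^{2\pi i\tau_1}$ would be a bounded nonconstant holomorphic function on $S(\C)$.
Now $\tau_2=g\tau_1$ with
$g=\left(\begin{smallmatrix}r_2&\xi\\0&r_1\end{smallmatrix}\right)$, and $\tau_1$
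is nonconstant, so $\gamma_2=\pm g\gamma_1g^{-1}$. The upper left entry
$a_{11}+a_{21}\xi/r_2$ of $g\gamma_1g^{-1}$ is therefore an integer, and
$\xi\in\Q$.

It follows that $j(E_1)$ and $j(E_2)$ satisfy a modular equation, so there is an
isogeny $\varphi:E_1\lra E_2$; it is defined over $K$ by
Section~\ref{sec:base change}. Locally it lifts to multiplication by a holomorphic
function $\rho$, and $\rho$ and $\rho\tau_1$ both lie in
$\Z+\Z\tau_2\subset\Q+\Q\tau_1$. As $\tau_1$ is nonconstant, this forces $\rho$ to
be a rational constant. Put $\theta=\rho\theta_0$. By \eqref{linear}, the section
$[p]\varphi(P_1)+[q]P_2$ has a logarithm with imaginary part
$(p\theta+q)\im z_2$. So \eqref{betti} gives the required identity on an open set,
and hence on $S(\C)$ by analyticity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{small}]
We may assume that all $t_n$ lie in $S$. Call a section $R$ of either surface
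\emph{small} if $\hhat_{t_n}(R_{t_n})\to0$. Small sections are preserved by sums
and by isogenies. Applying Proposition~\ref{prop:equidistribution} to $R$ and to
$P_2$, over a common field of definition, we get
\begin{equation}
\label{proportional}
\frac{\omega_R}{\hhat_{E_i}(R)}=\frac{\omega_{P_2}}{\hhat_{E_2}(P_2)}\neq0
\qquad\text{for every small nontorsion }R\in E_i(K).
\end{equation}
In particular $\omega_{P_1}=c\,\omega_{P_2}$ with $c>0$.

{\bf Case 1.} At least one of $E_1,E_2$ is not constant.

Being related is symmetric (use the dual isogeny), so we may assume that $E_1$ is
not constant. Take $\varphi$ and $\theta$ from Proposition~\ref{prop:rigidity};
then $E_2$ is not constant either. For each $p\in\Z$ choose $q\in\Z$ with
$|p\theta+q|\le1$, and put $R_p=[p]\varphi(P_1)+[q]P_2$. This section is small. By
\eqref{proportional}, either it is torsion or
\[
\hhat_{E_2}(R_p)=(p\theta+q)^2\,\hhat_{E_2}(P_2)\le\hhat_{E_2}(P_2).
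\]
So the $R_p$ lie in a finite set, and two of them coincide. Subtracting, we get
$[p]\varphi(P_1)=[m]P_2$ for some integers $p\neq0$ and $m$. Here $m\ne0$ because
$P_1$ is nontorsion.

{\bf Case 2.} Both curves are constant, say $E_i(\C)=\C/\Lambda_i$.

The morphisms $P_i:C\lra E_i$ are nonconstant, and the differentials $dz_i$ of
their logarithms are holomorphic forms on $C$. By \eqref{betti}, $|dz_2/dz_1|$ is
constant, so $dz_2=\rho\,dz_1$ with $\rho\in\C^*$. The periods of $dz_1$ include
$m\Lambda_1$, where $m=\deg P_1$, and those of $dz_2$ lie in $\Lambda_2$. Hence
multiplication by $m\rho$ defines an isogeny $\varphi:E_1\lra E_2$, necessarily
defined over $\Qbar$. The section $\varphi(P_1)-[m]P_2$ has zero differential, so
it is constant. Being small, it is torsion. Thus $P_1$ and $P_2$ are related.
\end{proof}

We can now deduce the main theorem.

\begin{proof}[Proof of Theorem~\ref{main}]
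Assume that (ii) fails. We show that $P_1$ and $P_2$ are related, which gives (i).
Choose distinct $t_n\in S(\Qbar)$ and integers $m_{i,n}$ with
$[m_{i,n}](P_i)_{t_n}=(Q_i)_{t_n}$. Two different sections agree at only finitely
many points, so $|m_{i,n}|\to\infty$ for $i=1,2$. In particular $P_i$ is
nontorsion, since otherwise the $m_{i,n}$ could have been chosen bounded. By
\eqref{variation},
\begin{equation}
\label{little o}
\hhat_{t_n}((P_i)_{t_n})=m_{i,n}^{-2}\,\hhat_{t_n}((Q_i)_{t_n})=o(h_C(t_n))
\qquad\text{for }i=1,2.
\end{equation}
After passing to a subsequence, we are in one of two cases.

{\bf Case 1.} $h_C(t_n)$ is bounded.

Then \eqref{little o} is the hypothesis of Theorem~\ref{small}, and we are done.

{\bf Case 2.} $h_C(t_n)\to\infty$.

By \eqref{variation} and \eqref{little o} we have $\hhat_{E_i}(P_i)=0$, so both
$E_i$ and both $P_i$ are constant by \eqref{height zero}. Neither $Q_i$ is
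constant, since otherwise $Q_i=[m_{i,n}]P_i$. Let $X$ be the normalization of the
image of $(Q_1,Q_2):C\lra E_1\times E_2$. That image contains the infinitely many
points $([m_{1,n}]P_1,[m_{2,n}]P_2)$, all rational over one number field. By
Faltings' theorem \cite{Fa}, a curve of genus at least $2$ has only finitely many
points over any number field. Since $X$ dominates $E_1$, it has genus $1$.

Choose an origin on $X$. Then the projections $X\lra E_i$ are translates of
isogenies $\alpha_i$. Take indices $n,n'$ such that $a_i=m_{i,n}-m_{i,n'}$ is
nonzero for $i=1,2$, and let $Y\in X$ be the difference of the images of $t_n$ and
$t_{n'}$. Then $\alpha_i(Y)=[a_i]P_i$. Writing $\widehat\alpha_1$ for the dual
isogeny, we conclude that
\[
(\alpha_2\circ\widehat\alpha_1\circ[a_1])(P_1)=[a_2\deg\alpha_1]P_2.\qedhere
\]
\end{proof}

\begin{remark}
\label{rem:variant}
The failure of (ii) was used only to ensure that the $P_i$ are nontorsion and that
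$[m_{i,n}]P_i\ne Q_i$ for all $i$ and $n$. These two conditions are therefore
enough to conclude that $P_1$ and $P_2$ are related.
\end{remark}

\section{Common divisors of elliptic sequences}
\label{sec:gcd}

We finish with the application to Silverman's conjecture given in
\cite[Section~4]{GHT}, for curves over $\Qbar$. Let $E_1,E_2$ be any elliptic
curves over $K$. For a section $R$ and $\gamma\in C(\Qbar)$, let $o_\gamma(R)$ be
the intersection multiplicity above $\gamma$ of $R$ with the zero section on the
minimal regular model, with $o_\gamma(O)=\infty$. Following \cite{Sil04}, for
nonzero $R_i\in E_i(K)$ put
\[
\GCD(R_1,R_2)=\sum_\gamma\min\{o_\gamma(R_1),o_\gamma(R_2)\}\,(\gamma).
\]

\begin{prop}
Let $P_i,Q_i\in E_i(K)$, where $P_1$ and $P_2$ are nontorsion and not related.
Then there is a divisor $D$ on $C$ such that
\[
\GCD([n_1]P_1-Q_1,\,[n_2]P_2-Q_2)\le D
\]
for all integers $n_1,n_2$ with $[n_i]P_i\ne Q_i$ for $i=1,2$.
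\end{prop}

\begin{proof}
By Remark~\ref{rem:variant}, all these divisors are supported in one finite set.
It remains to bound the multiplicity at a fixed $\gamma$ (compare
\cite[Lemma~4]{Sil04}). The formal group at $\gamma$ shows that the sections with
$o_\gamma\ge j$ form a subgroup for each $j\ge1$. As the residue characteristic is
zero, it also shows that $o_\gamma([n]R)=o_\gamma(R)$ when $o_\gamma(R)\ge1$ and
$n\ne0$. So the positive values of $o_\gamma([n]P_1)$, for $n\ne0$, are all equal.
Choose $j\ge1$ larger than these values. Then at most one integer $n$ satisfies
$o_\gamma([n]P_1-Q_1)\ge j$, and for that $n$ the multiplicity is finite unless
$[n]P_1=Q_1$.
\end{proof}

\begin{thebibliography}{CDMZ22}

\bibitem[AR04]{AR}
N.~Ailon and Z.~Rudnick, \emph{Torsion points on curves and common divisors of
$a^k-1$ and $b^k-1$}, Acta Arith. \textbf{113} (2004), 31--38.

\bibitem[AP]{AP}
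F.~Amoroso and A.~Plessis, \emph{Equidistribution for sets which are not
necessarily Galois stable: On a theorem of Mignotte}, arXiv:2307.14915.

\bibitem[ACZ20]{ACZ}
Y.~Andr\'e, P.~Corvaja, and U.~Zannier, \emph{The Betti map associated to a
section of an abelian scheme}, Invent. Math. \textbf{222} (2020), 161--202.

\bibitem[BC16]{BC}
F.~Barroero and L.~Capuano, \emph{Linear relations in families of powers of
elliptic curves}, Algebra Number Theory \textbf{10} (2016), 195--214.

\bibitem[BCGT]{BCGT}
F.~Barroero, L.~Capuano, T.~Ge, and F.~Tropeano, \emph{Degeneracy loci and
unlikely intersections in abelian schemes}, arXiv:2610.06518.

\bibitem[BCT24]{BCT}
F.~Barroero, L.~Capuano, and A.~Turchet, \emph{Greatest common divisor results on
semiabelian varieties and a conjecture of Silverman}, Res. Number Theory
\textbf{10} (2024).

\bibitem[CS93]{CS}
G.~S.~Call and J.~H.~Silverman, \emph{Canonical heights on varieties with
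morphisms}, Compositio Math. \textbf{89} (1993), 163--205.

\bibitem[CDMZ22]{CDMZ}
P.~Corvaja, J.~Demeio, D.~Masser, and U.~Zannier, \emph{On the torsion values for
sections of an elliptic scheme}, J. Reine Angew. Math. \textbf{782} (2022), 1--41.

\bibitem[DM20]{DM1}
L.~DeMarco and N.~M.~Mavraki, \emph{Variation of canonical height and
equidistribution}, Amer. J. Math. \textbf{142} (2020), 443--473;
arXiv:1701.07947.

\bibitem[DM]{DM2}
L.~DeMarco and N.~M.~Mavraki, \emph{Elliptic surfaces and intersections of adelic
$\R$-divisors}, arXiv:2012.14529.

\bibitem[DWY16]{DWY}
L.~DeMarco, X.~Wang, and H.~Ye, \emph{Torsion points and the Latt\`es family},
Amer. J. Math. \textbf{138} (2016), 697--732.

\bibitem[Fal83]{Fa}
G.~Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber
Zahlk\"orpern}, Invent. Math. \textbf{73} (1983), 349--366.

\bibitem[GHT18]{GHT}
D.~Ghioca, L.-C.~Hsia, and T.~J.~Tucker, \emph{A variant of a theorem by
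Ailon--Rudnick for elliptic curves}, Pacific J. Math. \textbf{295} (2018), 1--15;
arXiv:1703.01343.

\bibitem[GS]{GS}
D.~Ghioca and N.~Shadgar, \emph{Collision of orbits on an elliptic surface},
arXiv:2602.10383.

\bibitem[Hab13]{Ha}
P.~Habegger, \emph{Special points on fibered powers of elliptic surfaces},
J. Reine Angew. Math. \textbf{685} (2013), 143--179.

\bibitem[Kod63]{Ko}
K.~Kodaira, \emph{On compact analytic surfaces. II}, Ann. of Math. (2)
\textbf{77} (1963), 563--626.

\bibitem[K\"uh-a]{Ku1}
L.~K\"uhne, \emph{Equidistribution in families of abelian varieties and
uniformity}, arXiv:2101.10272.

\bibitem[K\"uh-b]{Ku2}
L.~K\"uhne, \emph{The relative Bogomolov conjecture for fibered products of
elliptic curves}, arXiv:2103.06203.

\bibitem[MZ14]{MZ}
D.~Masser and U.~Zannier, \emph{Torsion points on families of products of
elliptic curves}, Adv. Math. \textbf{259} (2014), 116--133.

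\bibitem[Mig89]{Mi}
M.~Mignotte, \emph{Sur un th\'eor\`eme de M.~Langevin}, Acta Arith. \textbf{54}
(1989), 81--86.

\bibitem[Sil83]{Sil83}
J.~H.~Silverman, \emph{Heights and the specialization map for families of abelian
varieties}, J. Reine Angew. Math. \textbf{342} (1983), 197--211.

\bibitem[Sil94]{Sil94}
J.~H.~Silverman, \emph{Advanced topics in the arithmetic of elliptic curves},
Graduate Texts in Mathematics \textbf{151}, Springer-Verlag, New York, 1994.

\bibitem[Sil04]{Sil04}
J.~H.~Silverman, \emph{Common divisors of elliptic divisibility sequences over
function fields}, Manuscripta Math. \textbf{114} (2004), 431--446.

\bibitem[UU]{UU}
D.~Ulmer and G.~Urz\'ua, \emph{Transversality of sections on elliptic surfaces
with applications to elliptic divisibility sequences and geography of surfaces},
arXiv:1908.02208.

\bibitem[Zan12]{Za}
U.~Zannier, \emph{Some problems of unlikely intersections in arithmetic and
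geometry}, Annals of Mathematics Studies \textbf{181}, Princeton University Press,
2012.

\end{thebibliography}

\end{document}
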